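# Nearly Linear Time Approximation of Channel Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of computing the capacity of a discrete memoryless channel to within $\varepsilon$, possibly under an input cost constraint. Let the channel have $N$ inputs, $M$ outputs and $Z$ nonzero transition probabilities, and let $m=\min\{M,N\}$. We give a randomized first-order method that returns certified upper and lower bounds after $\tilde O(Z+\sqrt{Z(M+N)/\varepsilon})$ expected operations, for every channel. This is $\tilde O(MN)$ whenever $\varepsilon\ge 1/m$. A second method needs $\tilde O(MN+m^{5/2})$ operations and depends on $1/\varepsilon$ only polylogarithmically. We also prove converses. At high accuracy the capacity problem is equivalent to linear programming. For square channels, a polynomial improvement of the first bound would beat the conjugate gradient bound for general dense linear systems.

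## I. INTRODUCTION

A discrete memoryless channel (DMC) with input alphabet $\mathcal X$ of size $N$ and output alphabet $\mathcal Y$ of size $M$ is specified by a stochastic matrix $W\in\mathbb R^{N\times M}$. The row $W_i$ is the law of the output given the input $i$. The capacity of the channel is [1]
$$C(W)=\max_{p\in\Delta_N}I(p,W),\qquad I(p,W)=\sum_i p_i\,D(W_i\|W^\top p).\tag{1}$$
If input $i$ costs $s_i\ge0$ and the budget is $S\ge\min_i s_i$, the capacity becomes
$$C_S(W)=\max\{I(p,W):\ p\in\Delta_N,\ s^\top p\le S\}.\tag{2}$$
We ask how many operations it takes to enclose (1) or (2) in an interval of length $\varepsilon$.

*Previous Work and Contributions.*— The algorithm of Arimoto [2] and Blahut [3] solves (1) with $O(MN\ln N/\varepsilon)$ operations. Sutter, Sutter, Mohajerin Esfahani and Lygeros [4] applied Nesterov's smoothing to the dual problem. Their main theorem gives primal and dual solutions with gap $\varepsilon$ after $O(M^2N\sqrt{\ln N}/\varepsilon)$ operations. It assumes $\gamma=\min_{ij}W_{ij}>0$, and its constant grows with $\ln(1/\gamma)$.

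Later analyses [5, 6] give geometric rates whose ratio depends on the channel or on $\varepsilon$. To our knowledge, $\tilde O(Z/\varepsilon)$ has remained the best published worst-case bound for a first-order method. Smoothness relative to the entropy, which underlies that bound, does not by itself allow acceleration [7]. At high accuracy, general interior point methods [8] can be applied to the geometric programming form of the problem [9], at a cost of about $(M+N)^{2.38}$.

We prove three results. None needs an assumption on the channel, and both algorithms also handle (2).

1. A duality gap of $\varepsilon$ is reached after $\tilde O\big(Z+\sqrt{Z(M+N)/\varepsilon}\big)$ expected operations (Theorem II.7). The second term is smaller by the factor $\sqrt{Z/(M+N)}$ than the cost of $\varepsilon^{-1/2}$ passes over $W$. For dense channels this factor is of order $\sqrt m$.
2. The same gap is reached after $\tilde O(MN+m^{5/2})$ expected operations, through a reduction to polylogarithmically many linear programs (Theorem III.4).
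3. Conversely, a linear program reduces to one capacity computation of the same shape (Theorem III.5). Under this reduction, the first bound matches the conjugate gradient bound for dense linear systems (Corollary III.6).

The ideal statement would be a running time of $\tilde O(MN)$ for all $M$, $N$ and $\varepsilon$. We obtain it when $\varepsilon\ge1/m$, and for every $\varepsilon$ when $\max\{M,N\}\ge m^{3/2}$. We do not obtain it in general, and the third result shows that it would give a nearly linear time algorithm for dense linear programming.

The closest analogues of the first result are the bound $\tilde O(nd+n\sqrt{d/\varepsilon})$ for the Euclidean enclosing ball of $n$ points in $\mathbb R^d$ [10], variance reduction for matrix games [11], and the recent width-independent packing and covering solver [12]. Our iteration is an extragradient step [13] with a variance-reduction anchor [11, 14] and the diagonal scaling of [15]. The new ingredient is a rule that learns this scaling by resetting single coordinates. The idea of gaining a negative regret term by increasing a step size appears in [16].

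The second result uses piecewise linear models and iterative refinement, in the spirit of [17, 18], together with two published theorems [19, 20]. A hardness reduction of the same type as the third result is known for packing programs [21].

*Structure.*— Section II presents the first-order method. Section III treats high accuracy and the converses. Section IV lists what remains open. The longer proofs are in the appendix.

*Notation.*— Information is measured in nats, $0<\varepsilon<1$, and $\tilde O$ hides powers of $\ln(2MN/\varepsilon)$. The probability simplex is $\Delta_N$, and $e_i$ is a unit vector. Products, quotients, functions and inequalities of vectors are componentwise. For $f,g\ge0$ we put
$$D(f\|g)=\sum_j\Big(f_j\ln\frac{f_j}{g_j}-f_j+g_j\Big),\qquad \mathrm{He}(f,g)=\|\sqrt f-\sqrt g\|_2^2 .$$
The inequality $\ln t\le t-1$ gives $\mathrm{He}(f,g)\le D(f\|g)$.

The matrix $W$ is given as a list of its $Z$ nonzero entries and has no zero column. Real arithmetic, comparisons, rounding, $\exp$, $\ln$ and uniform random draws have unit cost. The exponent of matrix multiplication is $\omega<5/2$.

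## II. DISCRETE MEMORYLESS CHANNELS AT MODERATE ACCURACY

We move the cost constraint into the objective. For $b\in\mathbb R^N$, $p\in\Delta_N$ and $q\in\Delta_M$, let
$$I_b(p)=I(p,W)-b^\top p,\qquad C_b=\max_p I_b(p),\qquad U_b(q)=\max_i\{D(W_i\|q)-b_i\}.$$
The identity
$$\sum_ip_i\big(D(W_i\|q)-b_i\big)=I_b(p)+D(W^\top p\|q)\tag{3}$$
shows that $I_b(p)\le C_b\le U_b(q)$. It is classical that $C_b=\min_qU_b(q)$ [3, 9].

We call $(p,q)$ an *$\varepsilon$-solution* if $U_b(q)-I_b(p)\le\varepsilon$. This can be checked with $O(Z)$ operations. Problem (1) is the case $b=0$.

**Lemma II.1.** *From $O(\ln(2\ln(eN)/\varepsilon))$ computations of $\varepsilon/2$-solutions one obtains a feasible point $p$ of (2) and a number $C_{\rm UB}$ with $I(p,W)\le C_S(W)\le C_{\rm UB}\le I(p,W)+\varepsilon$.*

*Proof.* See Appendix A.1.

### A. Preliminaries

For $q\in\Delta_M$ put $q^\flat=(1-\varepsilon/8)q+\frac{\varepsilon}{8M}\mathbf 1$. Then $U_b(q^\flat)\le U_b(q)+\varepsilon/7$. Our scheme repeatedly improves a distribution $q$ that satisfies
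$$q\ge\frac{\varepsilon}{8M}\mathbf 1,\qquad U_b(q)\le C_b+\delta,\qquad\varepsilon\le\delta\le1.\tag{4}$$

**Lemma II.2.** *A distribution satisfying (4) with $\delta=1$ can be found with $O(Z\ln(eN))$ operations.*

*Proof.* See Appendix A.2.

Given such a $q$, define the slacks $\sigma_i=U_b(q)-D(W_i\|q)+b_i\ge0$. For $p\ge0$ and $\lambda\in\mathbb R^M$, let
$$L(p,\lambda)=\sum_jq_je^{\lambda_j}-p^\top(W\lambda+\sigma),\qquad \underline L(p)=1-\sigma^\top p-D(W^\top p\|q).$$
Here $p$ need not be normalized. Put $L^\star=e^{C_b-U_b(q)}\in[e^{-\delta},1]$.

**Lemma II.3.** *The following hold.*

1. $L(p,\lambda)=\underline L(p)+D(W^\top p\|qe^\lambda)$.
2. *For $p\neq0$, $\underline L(p)\le\exp\big(I_b(p/\|p\|_1)-U_b(q)\big)$. The maximum of $\underline L$ is $L^\star$, and it is attained at some $p^\star\in[0,1]^N$.*
3. $U_b\big(qe^\lambda/\|qe^\lambda\|_1\big)\le C_b+\max_iL(L^\star e_i,\lambda)/L^\star-1$.

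*Proof.* See Appendix A.3.

### B. Capacity Approximation Scheme

Let $n=M+N$, and let $R_0$ be a sufficiently large absolute constant. The parameters are
$$R=\max\{R_0,\,2\ln(8MN/\varepsilon)\},\qquad K=2500R,\qquad \rho=\tfrac1{400},$$
$$J=\Big\lceil\frac{16Z}{n}\Big\rceil,\qquad\alpha=\frac1J,\qquad\eta=\frac{\sqrt\alpha}{R},\qquad T=J\Big\lceil\frac{R^7}{\eta J\sqrt\delta}\Big\rceil,\qquad\tau=\eta T .$$
Since $Z\ge n/2$, we have $\alpha,\eta\le1/8$. Also $\tau\ge R^7/\sqrt\delta$.

We search for a saddle point $z=(p,\lambda)$ of $L$ in the box $\Omega=[0,1]^N\times[-R,R]^M$. The letters $i$ and $j$ denote inputs and outputs, and $v,w$ denote coordinates of either kind. Put
$$Az=(W\lambda,-W^\top p),\qquad h(z)=\sigma^\top p+\sum_jq_j\operatorname{ex}(\lambda_j).$$
Here $\operatorname{ex}$ is the piecewise linear interpolant of $\exp$ on the grid $e^{-R}\mathbb Z$. It is convex, and $0\le\operatorname{ex}-\exp\le e^{-R}$ on $[-R,R]$. The matrix $A$ is skew-symmetric, and $B=|A|$ denotes its entrywise absolute value.

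A good scaling of the coordinates depends on the unknown solution, so the algorithm learns one. It keeps a *cap* $c_v>0$ on the size of each coordinate. With $\beta_i=0$ and $\beta_j=R^2q_j$, the caps determine *loads* $\ell$, a diagonal metric $\mu$ and an *energy* $E$:
$$\ell=\beta+Bc,\qquad\mu=\ell/c,\qquad E=\sum_jc_j\ell_j=\beta^\top c+\tfrac12c^\top Bc .$$
These always refer to the current caps. We write $\|y\|^2=\sum_v\mu_vy_v^2$, $\|g\|_*^2=\sum_vg_v^2/\mu_v$ and
$$\operatorname{prox}(z,g)=\arg\min_{y\in\Omega}\big\{\langle g,y\rangle+\eta h(y)+\tfrac12\|y-z\|^2\big\}.$$

Products $Ad$ are estimated from at most one entry per row. For each $v$, draw an index $w$ with probability $B_{vw}c_w/\ell_v$ and set
$$(\tilde Ad)_v=\operatorname{sign}(A_{vw})\,\ell_v\,d_w/c_w .$$
With the remaining probability $\beta_v/\ell_v$, set $(\tilde Ad)_v=0$. Then
$$\mathbb E\,\tilde Ad=Ad,\qquad\mathbb E\|\tilde Ad\|_*^2=\sum_{v,w}B_{vw}c_v\frac{d_w^2}{c_w}\le\|d\|^2 .\tag{5}$$

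---

**Algorithm 1: Halving the duality gap**

Start with $z=a=0$, $c_i=e^{-R}$, $c_j=\sqrt\delta$ and $\ell^{\rm old}_j=\ell_j$.

**For $t=1,\dots,T$ do**

- **Step 1:** $z_t=\operatorname{prox}(z,\eta Aa)$ and $d_t=z_t-a$.
- **Step 2:** $\zeta_t=\eta\tilde Ad_t+\alpha\mu d_t$, with fresh random draws, and $z\leftarrow\operatorname{prox}(z,\eta Aa+\zeta_t)$.
- **Step 3:** Reset($z$).
- **Step 4:** If $J$ divides $t$, compute $P=\sum_{s=t-J+1}^t(\zeta_s-\eta Ad_s)$, replace $a$ by the projection of $a+P/(2\mu)$ onto $\Omega$, and call Reset($a$).

**Reset($y$):**

- (a) For every $v$ with $|y_v|>c_v$, set $y_v\leftarrow0$ and $c_v\leftarrow(1+\rho)c_v$.
- (b) Then, for every output $j$ with $\ell_j\ge2\ell_j^{\rm old}$, set $c_j\leftarrow\min\{R^3,\,c_j\ell_j/\ell_j^{\rm old}\}$ and $\ell^{\rm old}_j\leftarrow\ell_j$.

**Output:** Let $(\bar p,\bar\lambda)=\frac1T\sum_tz_t$, let $\pi\in\mathbb R^M$ be the final output caps, and let $\hat\lambda=\bar\lambda+K\pi/\tau$. Return
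$$\hat p=\bar p/\|\bar p\|_1,\qquad\hat q=\big(qe^{\hat\lambda}/\|qe^{\hat\lambda}\|_1\big)^\flat .$$
If $\bar p=0$, take $\hat p$ uniform.

---

Setting a coordinate to zero lowers a potential by much more than the increase of its cap costs. This keeps the energy small, and it can happen only $O(R)$ times per coordinate. Rule (b) makes the cap of an output keep pace with its load.

Let $E_0$ be the initial energy. Let $\Sigma$ be the sum of $c_v\ell_v$ over all zeroings in (a), each evaluated just before that call of Reset.

**Lemma II.4.** *Every run has the following properties.*

1. *Caps and loads never decrease, $c_i\le2$ and $c_j\le R^3$. Each iteration starts with $|z|,|a|\le c$. Each coordinate is zeroed at most $402R$ times, and each cap grows in total by a factor of at most $e^{2R}$.*
2. *$E_0\le2R^2\sqrt\delta$, and the final energy satisfies $E-E_0\le\Sigma/50$.*
3. *At the end, each output has $\pi_j=R^3$ or $\ell_j/\pi_j\le4R^2q_j/\sqrt\delta$.*
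4. *The run takes $O(ZR^2+R^9\sqrt{Zn/\delta})$ operations.*

*Proof.* See Appendix A.4.

In the next statement, $E$ and $\ell$ are the final values.

**Proposition II.5.** *There are a random variable $X$ with $\mathbb EX\le0$ and $|X|\le e^{O(R)}$, and an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le e^{O(R)-R^2/288}$, such that on $\mathcal G$, for all $(p,\lambda)\in\Omega$,*
$$L(p,\bar\lambda)-L(\bar p,\lambda)\le e^{-R}+\frac1\tau\Big(X+E_0-E+Kp^\top W\pi+K\sum_j\ell_j|\lambda_j|\Big).\tag{6}$$

*Proof.* See Appendix A.5.

The term $-E$ absorbs the last two terms of (6), up to an error of order $\sqrt\delta$ times a power of $R$. This is why $\tau$ of order $\delta^{-1/2}$, up to logarithms, is enough.

**Proposition II.6.** *Under (4), Algorithm 1 returns a $\delta/2$-solution with probability at least $1/2$.*

*Proof.* See Appendix A.6.

**Theorem II.7.** *For every DMC and every $b$, an $\varepsilon$-solution can be computed with*
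$$O\Big(ZR^3+R^9\sqrt{Z(M+N)/\varepsilon}\Big)=\tilde O\Big(Z+\sqrt{Z(M+N)/\varepsilon}\Big)$$
*expected operations. The output is always correct. The same $\tilde O$ bound holds for problem (2).*

*Proof.* Start from Lemma II.2. For $\delta=1,\frac12,\frac14,\dots$, as long as $\delta\ge\varepsilon$, repeat Algorithm 1 until its output passes the test $U_b(\hat q)-I_b(\hat p)\le\delta/2$. Then set $q\leftarrow\hat q$. This preserves (4), and the last pair has gap below $\varepsilon$.

There are $O(R)$ values of $\delta$, and each needs at most two runs in expectation. Summing the costs in Lemma II.4 gives the bound. Lemma II.1 covers (2). ∎

**Remark II.8** (Computational complexity). Since $Z\le MN$, the bound is at most $\tilde O\big(MN(1+1/\sqrt{m\varepsilon})\big)$. It does not involve the smallest entry of $W$. We have not optimized the constants or the powers of $R$, and we make no claim about practical running times.

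## III. HIGH ACCURACY AND LINEAR PROGRAMMING

In this section the letters $n,d,A,c,\delta$ are free again, and $\Lambda=\ln(8MN/\varepsilon)$. We use linear programs in Karmarkar's canonical form.

**Problem $\mathrm{LP}(n,d)$.** The input is $A\in[-1,1]^{d\times n}$, $c\in[-1,1]^n$ and $\delta\in(0,1)$, with the promise that $Ax=0$ for some $x\in\Delta_n$. Let $\mathrm{OPT}$ be the largest value of $c^\top x$ over such $x$. The task is to find $x\in\Delta_n$ with $\|Ax\|_\infty\le\delta$ and $c^\top x\ge\mathrm{OPT}-\delta$.

### A. Preliminaries

We use two published results.

**Theorem III.1** (special case of [19, Theorem 1.1]). *Let $A\in\mathbb R^{d\times n}$, $y$ and $c$ have entries in $[-1,1]$, and suppose that $Ax=y$ has a solution in $[0,1]^n$. With high probability, $(nd+d^{5/2})\operatorname{polylog}(nd/\delta)$ operations suffice to find $x\in[0,1]^n$ with $\|Ax-y\|_\infty\le\delta$ and with $c^\top x$ at least the optimal value minus $\delta$.*

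Adding the equation $\mathbf 1^\top x=1$ and normalizing the output solves $\mathrm{LP}(n,d)$ within the same bound.

**Theorem III.2** ([20, Theorem 1.1]). *Let $a_1,\dots,a_M\in\mathbb R^N$ have $Z$ nonzero entries in total, and let $\mathcal F(y)=\sum_jf_j(a_j^\top y)$, where each $f_j\ge0$ can be evaluated in constant time. Suppose that for fixed constants $k_1,k_2,k_3>0$, every $g=\sqrt{f_j}$ satisfies*
$$|g(s)-g(s')|\le k_1g(s-s'),\qquad g(ts)\ge k_2t^{k_3}g(s)\qquad(s,s'\in\mathbb R,\ t\ge1).$$
*Let $0<\xi<1/2$ and $0<s_{\min}<s_{\max}$. With high probability, $\tilde O(Z+M+N^\omega)$ operations give weights $w_j\ge0$, of which $\tilde O(N/\xi^2)$ are nonzero, such that*
$$\Big|\mathcal F(y)-\sum_jw_jf_j(a_j^\top y)\Big|\le\xi\mathcal F(y)\qquad\text{whenever } s_{\min}\le\mathcal F(y)\le s_{\max}.$$
*Here $\tilde O$ hides powers of $\ln(MNs_{\max}/(\xi s_{\min}))$.*

### B. Capacity Approximation Scheme

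Let $p\in\Delta_N$ satisfy $p\ge\nu\mathbf 1$, where $\nu\ge e^{-O(\Lambda)}$. Put $q=W^\top p$, $g_i=D(W_i\|q)-b_i$ and $\phi(s)=(1+s)\ln(1+s)-s$. For $x\in\Delta_N$ and $t\in(0,1]$, define
$$s_j(x)=\frac{(W^\top(x-p))_j}{q_j}\in[-1,1/\nu],\qquad F_t(x)=\frac1t\sum_jq_j\,\phi\big(ts_j(x)\big).$$
Identity (3) gives
$$I_b\big((1-t)p+tx\big)=(1-t)I_b(p)+t\big(g^\top x-F_t(x)\big).\tag{7}$$
The next lemma places a small piecewise linear function between $F_{1/4}$ and $F_1$.

**Lemma III.3.** *Let $e^{-O(\Lambda)}\le\delta<1$. There are weights $0\le w_j\le e^{O(\Lambda)}$, of which $\tilde O(m)$ are nonzero, and a convex piecewise linear $O(\Lambda)$-Lipschitz function $\psi$ with $O(\Lambda)$ pieces, such that $G(x)=\sum_jw_j\psi(s_j(x))$ satisfies*
$$F_{1/4}-\delta\le G\le F_1+\delta\quad\text{on }\Delta_N .$$
*They can be computed with $\tilde O(Z)$ operations if $M\le N$, and with high probability with $\tilde O(Z+N^\omega)$ operations if $M>N$.*

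*Proof.* See Appendix A.7.

**Theorem III.4.** *An $\varepsilon$-solution can be computed by solving, in expectation, $O(\Lambda)$ instances of $\mathrm{LP}(\tilde O(N),\tilde O(m))$ to accuracy $e^{-O(\Lambda)}$. The additional work is $\tilde O(MN)$ if $M\le N$ and $\tilde O(Z+N^\omega)$ if $M>N$. In particular, problems (1) and (2) can be solved to within $\varepsilon$ with*
$$\tilde O\big(MN+\min\{M,N\}^{5/2}\big)$$
*expected operations.*

*Proof.* Shift $b$ so that $\min_ib_i=0$. Delete the inputs with $b_i>\ln(8M/\varepsilon)$, and ignore during the iteration any output that becomes unreachable. Put $\delta=\varepsilon^2/(768M^2)$ and start from the uniform $p$. In each round, find $x\in\Delta_N$ that maximizes $g^\top x-G(x)$ to within $\delta$, and set $p\leftarrow\frac34p+\frac14x$.

By (7) with $t=1$, we have $C_b=\max(g^\top x-F_1)$. Lemma III.3 therefore gives $g^\top x-F_{1/4}(x)\ge C_b-3\delta$. By (7) with $t=1/4$, the error $C_b-I_b(p)$ is replaced by at most $\frac34(C_b-I_b(p))+\frac34\delta$. It is initially $O(\Lambda)$, so after $k=O(\Lambda)$ rounds it is at most $6\delta$. Throughout, $p\ge\nu\mathbf 1$ with $\nu=(3/4)^k/N$, and $|g_i|=O(\Lambda)$.

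Next we produce the upper bound. Let $q^\star$ minimize $U_b$. By (3), $D(W^\top p\|q^\star)\le6\delta$, so Pinsker's inequality gives $\|W^\top p-q^\star\|_\infty\le\varepsilon/(8M)$. Hence $\hat q=(W^\top p)^\flat\ge(1-\varepsilon/8)q^\star$, and $U_b(\hat q)\le C_b+\varepsilon/7$. Every deleted input has $D(W_i\|\hat q)-b_i<0\le C_b$. Thus $(p,\hat q)$ is an $\varepsilon$-solution for the original channel.

It remains to write a round as a linear program. Let $\mathcal J$ be the support of $w$, and let $t_r$ run over the breakpoints of $\psi$ in $[-1,1/\nu]$ and the two endpoints. Maximize
$$g^\top x-\sum_{j\in\mathcal J}\sum_rw_j\psi(t_r)y_{jr}$$
over $x,y\ge0$ of total mass $|\mathcal J|+1$, subject to
$$\sum_ry_{jr}=\sum_ix_i,\qquad\sum_r(1+t_r)y_{jr}=(W^\top x)_j/q_j\qquad(j\in\mathcal J).$$
The constraints force $x$ and each $y_{j\cdot}$ to have mass one. By convexity of $\psi$, the optimal value is $\max(g^\top x-G)$. All coefficients are at most $e^{O(\Lambda)}$ in size, so after rescaling this is an instance of $\mathrm{LP}(\tilde O(N),\tilde O(m))$.

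Take a solution of accuracy $\delta'$ and normalize $x$ and each $y_{j\cdot}$. This changes the objective and the residuals by at most $e^{O(\Lambda)}\delta'$. By Jensen's inequality and the Lipschitz bound on $\psi$, the resulting $x$ maximizes $g^\top x-G$ to within $e^{O(\Lambda)}\delta'$. So some $\delta'=e^{-O(\Lambda)}$ suffices.

At polylogarithmic cost, the randomized subroutines all succeed with probability at least $1/2$. We check the final gap and repeat if necessary. Theorem III.1 and Lemma II.1 give the last claim. ∎

Other solvers can be substituted for Theorem III.1. The solver of [22] gives $\tilde O(Z+N^{2.38})$ for every $M$. The recent preprints [23, 24] announce results that would lower this exponent to $\omega+o(1)$, with $\omega\le9/4$. Our proofs do not use them.

### C. Converse Results

**Theorem III.5.** *An instance of $\mathrm{LP}(n,d)$ with accuracy $\delta$ reduces, with $O(nd+n\ln(d/\delta))$ operations, to finding $p$ with $I(p,W)\ge C(W)-\varepsilon$ for one channel. The channel has $N=2n$ inputs and $M=4d$ outputs, all its entries lie in $[\frac1{2M},\frac3{2M}]$, and $\varepsilon=\delta^3/(768d)$.*

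*Proof.* For $v\in[-\frac12,\frac12]^{2d}$, let $Q_v$ be the distribution with the $4d$ entries $(1\pm v_k)/(4d)$. Then
$$D(Q_v\|Q_0)=\frac1{2d}\sum_k\chi(v_k),\qquad\chi(t)=\tfrac12\big(\phi(t)+\phi(-t)\big)\in[t^2/2,\,t^2].$$
Fix $0\le\theta\le1/64$. For each column $A_i$ create two inputs $(i,\pm)$ with rows $Q_v$, where $v=(A_i/4,\pm t_i\mathbf 1)$.

Choose $t_i\in[0,\frac12]$ by bisection so that $D(Q_v\|Q_0)$ is within $\varepsilon$ of $\frac3{64}+\theta c_i$. This is possible because the required value of $\chi(t_i)$ is
$$\tfrac3{32}+2\theta c_i-\tfrac1d\sum_k\chi(A_{ki}/4)\in[0,\tfrac18],$$
and $\chi(\frac12)\ge\frac18$.

Given $p$, put $x_i=p_{i,+}+p_{i,-}$. The output law is $Q_{\bar v}$, where the first $d$ entries of $\bar v$ are $Ax/4$. By (3) with $q=Q_0$,
$$I(p,W)\le\tfrac3{64}+\theta c^\top x+\varepsilon-\frac{\|Ax\|_2^2}{64d}.$$
If an optimal $x$ is split equally between the two signs, the output law is $Q_0$. Hence $C(W)\ge\frac3{64}+\theta\,\mathrm{OPT}-\varepsilon$. Every $p$ with $I(p,W)\ge C(W)-\varepsilon$ therefore satisfies
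$$\frac{\|Ax\|_2^2}{64d}+\theta(\mathrm{OPT}-c^\top x)\le3\varepsilon.\tag{8}$$
Take $\theta=\delta^2/(256d)$ and $\varepsilon=\theta\delta/3$. Then $\mathrm{OPT}-c^\top x\le\delta$. Since $c^\top x-\mathrm{OPT}\le2$, we also get $\|Ax\|_2^2\le192d\theta\le\delta^2$. ∎

For $N\ge M$, Theorems III.4 and III.5 make high-accuracy capacity computation equivalent to $\mathrm{LP}(N,M)$, up to polylogarithmic factors in size and time. For $M>N$ it is equivalent to $\mathrm{LP}(N,N)$, up to the additive cost $\tilde O(Z+N^\omega)$. Inequality (8) also gives a converse at moderate accuracy.

**Corollary III.6.** *Let $Y\in\mathbb R^{n\times n}$, $n\ge2$, have singular values in $[1/\kappa,1]$, and let $y\ne0$. Finding $\xi$ with $\|Y\xi-y\|_2\le\frac12\|y\|_2$ reduces, with $\tilde O(n^2)$ expected operations, to computing an $\varepsilon$-solution for one square channel of size $O(n)$, where $\varepsilon=\Theta\big(1/(n\kappa^2\ln n)\big)$.*

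*Proof.* Assume $\|y\|_2=1$, and pad with an identity block so that $n$ is a power of two. Multiply $Y$ and $y$ from the left by an orthogonal Hadamard matrix with random column signs, as in [25]. By Hoeffding's inequality, with probability at least $1/2$ all entries are then at most $\beta=O(\sqrt{\ln n/n})$ in size. Repeat until this holds.

Put $r=\kappa\sqrt n\ge\|Y^{-1}y\|_1$, and let $A$ have the $2n$ columns $(\pm Y_i-y/r)/(2\beta)$, where $Y_i$ is the $i$-th column of $Y$. For $x=(x^+,x^-)\in\Delta_{2n}$ and $\xi=r(x^+-x^-)$ we have $Ax=(Y\xi-y)/(2\beta r)$. In particular, $Ax=0$ is feasible.

Inequality (8) with $\theta=0$ gives $\|Y\xi-y\|_2^2\le768\beta^2\kappa^2n^2\varepsilon$. This is at most $1/4$ for the stated $\varepsilon$. ∎

**Remark III.7** (Tightness of Theorem II.7). Applying Corollary III.6 repeatedly to the residual, Theorem II.7 solves such systems with $\tilde O(n^2\kappa)$ operations per digit. This is the bound of conjugate gradients on the normal equations, which is optimal in the number of matrix–vector products [26]. We know of no polynomially faster method when $\kappa\le n^{\omega-2}$.

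A polynomial improvement of Theorem II.7 for $n\times n$ channels at accuracy $n^{-1-2t}$, with $t>0$, would give such a method at $\kappa\approx n^t$. In this conditional sense, $\varepsilon\approx1/n$ is the threshold for nearly linear time.

## IV. CONCLUSION AND FUTURE WORK

The capacity of any DMC, with or without a cost constraint, can be enclosed to within $\varepsilon$ with
$$\tilde O\Big(\min\Big\{Z+\sqrt{Z(M+N)/\varepsilon},\ \ MN+m^{5/2}\Big\}\Big)$$
expected operations. This is nearly linear in the size of the channel matrix unless $\varepsilon<1/m$ and $\max\{M,N\}<m^{3/2}$ both hold.

Our converses are reductions and not unconditional lower bounds. They match the first bound for dense square channels. For moderately rectangular channels, we have not determined whether $\tilde O(MN+m^{3/2}/\sqrt\varepsilon)$ operations suffice. We have also not treated the continuous input alphabets considered in [4].

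## APPENDIX A: PROOFS

### A.1 Proof of Lemma II.1

Subtract $\min_is_i$ from $s$ and $S$. If now $S=0$, keep only the inputs of zero cost and make one call with $b=0$. So assume $S>0$.

For $t\ge0$, let $(p_t,q_t)$ be an $\varepsilon/2$-solution for $b=ts$, and put $B_t=U_{ts}(q_t)+tS$. Then
$$C_S(W)\le B_t,\qquad I(p_t,W)\ge B_t+t(s^\top p_t-S)-\varepsilon/2 .$$
If $s^\top p_0\le S$, we are done. For $t=(1+\ln N)/S$ we have $I_{ts}(p_t)\ge-1/2$, since an input of zero cost shows that $C_{ts}\ge0$. As $I\le\ln N$, this forces $s^\top p_t\le S$.

Bisection now finds $t<t'$ with $s^\top p_t>S\ge s^\top p_{t'}$ and $(t'-t)S\le\varepsilon/2$. Let $p=\theta p_t+(1-\theta)p_{t'}$ have cost exactly $S$. By concavity of $I$,
$$I(p,W)\ge\min\{B_t,B_{t'}\}-(t'-t)(1-\theta)(S-s^\top p_{t'})-\varepsilon/2\ge\min\{B_t,B_{t'}\}-\varepsilon .\qquad∎$$

### A.2 Proof of Lemma II.2

We run the Blahut–Arimoto iteration from the uniform $p^0$:
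$$q^k=W^\top p^k,\qquad p_i^{k+1}=p_i^k\exp\big(D(W_i\|q^k)-b_i\big)/\Xi_k ,$$
where $\Xi_k$ normalizes. By (3) and the data processing inequality,
$$\ln\Xi_k=I_b(p^{k+1})+D(q^{k+1}\|q^k)-D(p^{k+1}\|p^k)\le C_b .$$
Telescoping gives $\sum_{k<r}(D(W_i\|q^k)-b_i)\le rC_b+\ln N$ for every $i$. By convexity, the average $\bar q$ of $q^0,\dots,q^{r-1}$ has $U_b(\bar q)\le C_b+(\ln N)/r$. Take $r=\lceil2\ln N\rceil+1$ and return $\bar q^{\,\flat}$. ∎

### A.3 Proof of Lemma II.3

Part 1 follows by expanding $D$.

For part 2, write $p=tp'$ with $p'\in\Delta_N$. By (3),
$$\underline L(p)=t\big(1-\ln t+I_b(p')-U_b(q)\big).$$
The maximum over $t$ is attained at $t=e^{I_b(p')-U_b(q)}\le1$ and equals this number.

For part 3, put $\Xi=\|qe^\lambda\|_1$. Then
$$D(W_i\|qe^\lambda/\Xi)-b_i=U_b(q)-(W\lambda+\sigma)_i+\ln\Xi .$$
Insert $\ln\Xi\le\ln L^\star+\Xi/L^\star-1$. ∎

### A.4 Proof of Lemma II.4

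*Part 1.* Both $z$ and $a$ stay in $\Omega$. So rule (a) acts on an input only while $c_i<1$, and on an output only while $c_j<R$. Hence $c_i\le2$ and $c_j\le R^3$, and rule (b) never lowers a cap.

Since $R/\sqrt\delta\le e^R$, a coordinate is zeroed at most $1+R/\ln(1+\rho)\le402R$ times. The growth factors $2e^R$ and $R^3/\sqrt\delta$ are at most $e^{2R}$. Each call of Reset restores $|y|\le c$.

*Part 2.* Initially $\ell_j\le R^2q_j+Ne^{-R}\le2R^2q_j$ by (4), so $E_0\le2R^2\sqrt\delta$. Raising the caps by $\Delta c\ge0$ changes the energy by
$$\Delta E=\ell^\top\Delta c+\tfrac12\Delta c^\top B\,\Delta c.\tag{9}$$
In (a) we have $\Delta c\le\rho c$, so $\Delta E\le2\ell^\top\Delta c$. All applications of (a) together therefore add at most $2\rho\Sigma$ to the energy.

Now consider an application of (b) to $j$, and put $r=\ell_j/\ell_j^{\rm old}$. Output loads depend only on input caps, so $2\le r\le2(1+\rho)\le3$. Let $E_j$ be the value of $c_j\ell_j$ just before this application, which adds at most $(r-1)E_j$.

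Just after the previous application of (b) to $j$, or at the start, $c_j\ell_j$ was at most $E_j/r$. Since then it has changed only through (a), which has thus added at least $(r-1)E_j/r$ to it. So (b) adds at most three times as much energy as (a), and $E-E_0\le8\rho\Sigma=\Sigma/50$.

*Part 3.* While $c_j<R^3$, the ratio $\ell_j^{\rm old}/c_j$ never increases, and it starts at most $2R^2q_j/\sqrt\delta$. After each call of Reset, $\ell_j<2\ell_j^{\rm old}$.

*Part 4.* For each $v$, keep the numbers $B_{vw}c_w$ in a binary tree of partial sums. One draw then costs $O(R)$. Changing $c_w$ costs $O(R)$ per nonzero entry in column $w$ of $A$.

Since $e^{-R}\le\ell_j\le R^2+2N$, rule (b) acts $O(R)$ times on each output. So each cap changes $O(R)$ times, and all changes cost $O(ZR^2)$ together.

The map $\operatorname{prox}$ is separable, and each coordinate is found exactly by bisection over the grid with $O(R)$ operations. Thus Steps 1–3 cost $O(nR)$. The products $Aa$ and $A\sum_sd_s$ are needed once every $J$ iterations and cost $O(Z)=O(nJ)$. Finally, $T\le J+R^8\sqrt{J/\delta}$ and $nJ=O(Z)$. ∎

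### A.5 Proof of Proposition II.5

An *epoch* is a block of $J$ iterations ending with Step 4. Put $\epsilon_t=\zeta_t-\eta Ad_t$. At any moment, let $P$ be the sum of the $k$ vectors $\epsilon_t$ generated so far in the current epoch, and let $\theta=1+k\alpha\in[1,2]$. When $a$ is replaced in Step 4, $P$ returns to $0$ and $\theta$ to $1$.

**Coordinate bounds.** The function $h$, restricted to $\Omega$, has the subgradient $(0,q)$ at the origin, and $(0,q)\le\beta$. Monotonicity of the subdifferential in each coordinate gives
$$|\operatorname{prox}(z,g)|\le|z|+(|g|+\eta\beta)/\mu .$$
Since $|z|,|a|\le c$ and $|Aa|\le Bc$, we obtain
$$|z_t|\le(1+\eta)c,\qquad|d_t|\le3c,\qquad|Ad_t|,\,|\tilde Ad_t|\le3\ell,\qquad|\zeta_t|\le3(\eta+\alpha)\ell .$$
After Step 2, therefore, $|z|\le(1+4\eta+3\alpha)c\le2c$.

**The event $\mathcal G$.** Write $\eta(\tilde Ad_t-Ad_t)=\ell^t\chi_t$, where $\ell^t$ is the load vector at the start of iteration $t$. The $\chi_{t,v}$ are martingale differences bounded by $6\eta$. Let $\mathcal G$ be the event that, for every $v$, all partial sums of $\chi_{t,v}$ from the start of an epoch to a time in that epoch are at most $1/2$ in size.

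As $\eta^2J=R^{-2}$, Azuma's inequality gives $\mathbb P(\mathcal G^c)\le2nTe^{-R^2/288}$, and $nT\le e^{O(R)}$.

Loads never decrease, so on $\mathcal G$ summation by parts bounds the corresponding sums of $\ell^t\chi_t$ by the current $\ell$. The other part of $\epsilon_t$ is $\alpha\mu d_t$, which contributes at most $3\ell$ per epoch. Hence on $\mathcal G$ we always have
$$|P|\le4\ell,\qquad\text{and}\qquad|a|\le3c\ \text{ when Reset}(a)\text{ is called}.\tag{10}$$

**The potential.** Fix $u\in\Omega$ and define
$$\Gamma(y)=h(y)-h(u)+\langle Ay,y-u\rangle,\qquad V(y)=\tfrac12\|y\|^2-\langle\mu y,u\rangle,$$
$$\Phi=V(z)+2V(a)+\langle P,a-u\rangle+\frac{\|P\|_*^2}{2\theta}.$$
The function $\Gamma$ is convex because $\langle Ay,y\rangle=0$. Initially $\Phi=0$. We follow $\Phi$ through each operation.

**Steps 1 and 2.** For $y=\operatorname{prox}(z,g)$ and $u'\in\Omega$, optimality gives
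$$\langle g,y-u'\rangle+\eta h(y)-\eta h(u')\le\tfrac12\|u'-z\|^2-\tfrac12\|u'-y\|^2-\tfrac12\|y-z\|^2 .$$
Let $z^+$ be the result of Step 2. Apply this inequality to $z_t$ with $u'=z^+$, and to $z^+$ with $u'=u$. Add both to
$$\langle\zeta_t,z_t-z^+\rangle\le\tfrac12\|\zeta_t\|_*^2+\tfrac12\|z_t-z^+\|^2 .$$
Since $\eta Aa+\zeta_t=\eta Az_t+\epsilon_t$, the result is
$$\eta\Gamma(z_t)+\langle\epsilon_t,z_t-u\rangle\le V(z)-V(z^+)+\tfrac12\|\zeta_t\|_*^2 .$$
Split $z_t-u=d_t+(a-u)$. Then $\eta\Gamma(z_t)$ plus the change of $\Phi$ is at most
$$X_t=\tfrac12\|\zeta_t\|_*^2-\langle\epsilon_t,d_t\rangle+\frac{\|P+\epsilon_t\|_*^2}{2(\theta+\alpha)}-\frac{\|P\|_*^2}{2\theta},$$
which does not depend on $u$.

Condition on the past and write $d=d_t$. By (5) and skew-symmetry,
$$\mathbb E\epsilon_t=\alpha\mu d,\qquad\mathbb E\|\epsilon_t-\mathbb E\epsilon_t\|_*^2\le\eta^2\|d\|^2,\qquad\mathbb E\|\zeta_t\|_*^2\le(\alpha^2+\eta^2)\|d\|^2 .$$
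By Cauchy–Schwarz,
$$\frac{\|P+\alpha\mu d\|_*^2}{\theta+\alpha}\le\frac{\|P\|_*^2}{\theta}+\alpha\|d\|^2 .$$
Therefore $\mathbb EX_t\le\frac12(\alpha^2+2\eta^2-\alpha)\|d\|^2\le0$.

Put $X=\sum_tX_t$, so that $\mathbb EX\le0$. Even outside $\mathcal G$ we have $|\epsilon_t|\le2\ell$ and $|P|\le2J\ell$. Hence $|X_t|=O(J^2c^\top\ell)$, and $|X|\le e^{O(R)}$.

**The new anchor in Step 4.** Here $\theta=2$, and
$$2V\big(a+P/(2\mu)\big)=2V(a)+\langle P,a-u\rangle+\tfrac14\|P\|_*^2 .$$
Projection onto the box $\Omega$ does not increase $V$, because $u\in\Omega$ and the metric is diagonal. So $\Phi$ does not increase.

**Resets.** We work on $\mathcal G$ and split a call of Reset into the zeroings followed by one increase of the caps.

A zeroed coordinate has $c_v<|y_v|\le3c_v$. Zeroing it changes $V(y)$ by at most $-\frac12c_v\ell_v+3\ell_v|u_v|$. When $y=a$, we have $P=0$. In both cases $\Phi$ changes by at most
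$$-\tfrac12c_v\ell_v+6\ell_v|u_v|.$$

After the zeroings, $|z|,|a|\le c$. Let the caps now rise to $c'=c+\Delta c$, with new loads $\ell'$ and metric $\mu'$. By (9), $\ell^\top\Delta c\le\Delta E$. The potential changes in three ways.

- We have $\mu'_v-\mu_v\le(\ell_v'-\ell_v)/c_v$. So the quadratic part of $V(z)+2V(a)$ grows by at most $\frac32c^\top B\,\Delta c\le\frac32\Delta E$.
- We have $1/\mu_v'-1/\mu_v\le\Delta c_v/\ell_v$. So by (10), the term $\|P\|_*^2/(2\theta)$ grows by at most $8\ell^\top\Delta c\le8\Delta E$.
- The linear part of $V(z)+2V(a)$ changes by at most $3\sum_v|u_v|\,c_v|\mu_v'-\mu_v|$, and $c_v|\mu'_v-\mu_v|\le(\ell'_v-\ell_v)+\ell_v\ln(c_v'/c_v)$.

We sum over the run with Lemma II.4. In terms of the final $E$ and $\ell$, all calls of Reset together change $\Phi$ by at most
$$-\tfrac12\Sigma+10(E-E_0)+\big(6\cdot402R+3(1+2R)\big)\ell^\top|u|\le E_0-E+(K-3)\ell^\top|u| .$$

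**Summation.** At the end $P=0$ and $|z|,|a|\le c$, so $\Phi\ge-3\ell^\top|u|$. By convexity of $\Gamma$,
$$\tau\,\Gamma(\bar p,\bar\lambda)\le\eta\sum_t\Gamma(z_t)\le X+E_0-E+K\ell^\top|u| .$$
For $u=(p,\lambda)$ we have
$$\Gamma(\bar p,\bar\lambda)\ge L(p,\bar\lambda)-L(\bar p,\lambda)-e^{-R},\qquad\ell^\top|u|=p^\top W\pi+\sum_j\ell_j|\lambda_j| .$$
This proves (6). ∎

### A.6 Proof of Proposition II.6

All constants in $O(\cdot)$ are absolute, and $R\ge R_0$ is large compared with them. Note that $e^{-R}\le\delta/R$ and $1-L^\star\le\delta$. We work on $\mathcal G$ and put $g=L^\star-\underline L(\bar p)\ge0$.

**The term $\sum_j\ell_j|\lambda_j|$.** Let $f=W^\top\bar p$, and choose $\lambda_j=\max\{-R,\ln(f_j/q_j)\}$. Since $f_j\le N$, (4) gives $\lambda_j\le R$. Only the clipped coordinates contribute to $D(f\|qe^\lambda)$, each at most $q_je^{-R}$. So Lemma II.3 gives
$$L(\bar p,\lambda)\le L^\star-g+e^{-R}.$$
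For $|t|\le R$ we have $|t|\le3R|e^{t/2}-1|$. Hence
$$\sum_jq_j\lambda_j^2\le9R^2\,\mathrm{He}(f,q)\le9R^2\big(1-\underline L(\bar p)\big)\le9R^2(\delta+g).$$

If $\pi_j=R^3$, then $K\ell_j|\lambda_j|\le\frac14\pi_j\ell_j$. Otherwise Lemma II.4 gives
$$K\ell_j|\lambda_j|\le\tfrac14\pi_j\ell_j+K^2\ell_j\lambda_j^2/\pi_j\le\tfrac14\pi_j\ell_j+4K^2R^2q_j\lambda_j^2/\sqrt\delta .$$
Since $\tau\ge R^7/\sqrt\delta$, it follows that
$$\frac K\tau\sum_j\ell_j|\lambda_j|\le\frac E{4\tau}+O\Big(\frac{\delta+g}R\Big).$$

Insert these bounds and $E_0\le2R^2\sqrt\delta$ into (6). There is an absolute constant $\kappa_0$ such that, with $Y=X/\tau+\kappa_0\delta/R$,
$$L(p,\bar\lambda)-\frac K\tau p^\top W\pi+\frac g2+\frac{3E}{4\tau}\le L^\star+Y\qquad\text{for all }p\in[0,1]^N.\tag{11}$$

**The term $p^\top W\pi$.** Every vector $f'\ge0$ satisfies $f'\le2q+2(\sqrt{f'}-\sqrt q)^2$. Also $q^\top\pi\le E/R^2$ and $\pi_j\le R^3$. Hence
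$$\frac K\tau\,\pi^\top f'\le\frac E{4\tau}+\frac{\mathrm{He}(f',q)}R.\tag{12}$$
Put $f^\star=W^\top p^\star$ and $\bar f=qe^{\bar\lambda}$. By Lemma II.3,
$$\mathrm{He}(f^\star,q)\le1-L^\star\le\delta,\qquad L(p^\star,\bar\lambda)=L^\star+D(f^\star\|\bar f).$$
So (11) with $p=p^\star$ and (12) with $f'=f^\star$ give
$$0\le D(f^\star\|\bar f)+g/2\le Y+\delta/R\qquad\text{on }\mathcal G.\tag{13}$$

**The probability of success.** By Proposition II.5,
$$\mathbb E[X\mathbf 1_{\mathcal G}]\le e^{O(R)}\,\mathbb P(\mathcal G^c)\le e^{-R}.$$
The variable $(Y+\delta/R)\mathbf 1_{\mathcal G}$ is nonnegative by (13), and its mean is $O(\delta/R)$. By Markov's inequality, with probability at least $1/2$ the event $\mathcal G$ holds and $Y\le O(\delta/R)$. Assume this from now on.

**The lower bound.** By (13), $g=O(\delta/R)$. In particular $\underline L(\bar p)>0$, so $\bar p\ne0$. Lemma II.3 gives
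$$I_b(\hat p)\ge U_b(q)+\ln(L^\star-g)=C_b-O(\delta/R).$$

**The upper bound.** By (13) and the triangle inequality for $\sqrt{\mathrm{He}}$, we have $\mathrm{He}(\bar f,q)=O(\delta)$. As $K\pi_j/\tau\le1$, inequality (12) gives
$$\sum_jq_je^{\hat\lambda_j}\le\sum_j\bar f_j+\frac{2K}\tau\pi^\top\bar f\le\sum_j\bar f_j+\frac E{2\tau}+O(\delta/R).$$
Together with (11), this yields $L(p,\hat\lambda)\le L^\star+O(\delta/R)$ for all $p\in[0,1]^N$. By Lemma II.3,
$$U_b(\hat q)\le C_b+O(\delta/R)+\varepsilon/7 .$$
The gap is thus at most $\delta/7+O(\delta/R)\le\delta/2$. ∎

### A.7 Proof of Lemma III.3

We use $0\le\phi(s)\le s^2$ throughout. Write $\tilde F_t(x)=t^{-1}\sum_jw_j\phi(ts_j(x))$. We first find weights with
$$\tilde F_{1/4}\ge F_{1/4}-\delta/2,\qquad\tilde F_{1/2}\le F_1+\delta\qquad\text{on }\Delta_N.\tag{14}$$
If $M\le N$, take $w=q$; then (14) holds by convexity of $\phi$.

**Weights for $M>N$.** Since $\phi''(s)=1/(1+s)$,
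$$\phi(s)-2\phi(s/2)\ge\frac{s^2}{4(1+|s|)}.$$
On $[-1,1/\nu]$ we also have $\phi(s)\le O(\Lambda)s^2/(1+|s|)$. Hence $(1+\xi)F_{1/2}\le F_1$ for some $\xi\le1$ of order $1/\Lambda$.

Define $f(s)=\phi(s)$ for $s\ge-\frac12$. For $s<-\frac12$, put $f(s)=\phi(-s)\,\phi(-\frac12)/\phi(\frac12)$, so that $f$ is continuous. We check the hypotheses of Theorem III.2.

The function $H=\sqrt\phi$ is concave on $[0,\infty)$. Indeed, this is equivalent to $2\phi(s)\le(1+s)\ln^2(1+s)$, which follows by differentiation. The function $\sqrt{f(s)}$ is within constant factors of $H(|s|)$, and its derivative is $O(H'(|s|))$ almost everywhere. As $H'$ decreases,
$$|\sqrt{f(s)}-\sqrt{f(s')}|=O\big(H(|s-s'|)\big)=O\big(\sqrt{f(s-s')}\big).$$
Convexity of $\phi$ gives $H(ts)\ge\sqrt t\,H(s)$ for $t\ge1$. So both hypotheses hold for $f_j=q_jf$, with absolute constants.

Apply Theorem III.2 to
$$\mathcal F(y)=\sum_jq_jf\big((W^\top y)_j/q_j\big),$$
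with accuracy $\xi/3$, $s_{\min}=\delta/8$ and $s_{\max}=\nu^{-2}$. Multiply the $j$-th resulting weight by $q_j/(1-\xi/3)$ and call it $w_j$. Put $\tilde{\mathcal F}(y)=\sum_jw_jf((W^\top y)_j/q_j)$. Then $\mathcal F\le\tilde{\mathcal F}\le(1+\xi)\mathcal F$ wherever $s_{\min}\le\mathcal F\le s_{\max}$.

If $0<\mathcal F(y)<s_{\min}$, scale $y$ up until $\mathcal F=s_{\min}$. Every term is nondecreasing along rays, so $\tilde{\mathcal F}(y)\le2s_{\min}$. If $\mathcal F(y)=0$, all terms vanish. Thus
$$\mathcal F-s_{\min}\le\tilde{\mathcal F}\le(1+\xi)\mathcal F+2s_{\min}\qquad\text{whenever }\mathcal F\le\nu^{-2}.$$

Take $y=t(x-p)$ with $t=\frac14$ and $t=\frac12$. All arguments of $f$ are then at least $-\frac12$, and we obtain (14).

To bound $w_j$, take $y=e_i$, where $i$ maximizes $W_{ij}$. Then $W_{ij}/q_j\ge1$ and $\mathcal F(e_i)\le\nu^{-2}$, so $w_j\phi(1)\le\tilde{\mathcal F}(e_i)=O(\nu^{-2})$.

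**The function $\psi$.** Choose $\theta\in[e^{-O(\Lambda)},1]$ with $\theta^2\sum_jw_j\le\delta/2$. Put $\varphi(s)=2\phi(s/2)$. Let $\psi$ be the maximum of $0$ and the tangents to $\varphi$ at the points $\pm2^k\in[-1,1/\nu]$ with $k\in\mathbb Z$ and $2^k\ge\theta/2$. It has $O(\Lambda)$ pieces, its slopes are $O(\Lambda)$, and $\psi\le\varphi$ on $[-1,1/\nu]$.

If $|s|\ge\theta$, one of these points lies between $s/2$ and $s$. The value at $s$ of a tangent increases as the point of tangency moves towards $s$. Using convexity and $\varphi(0)=0$,
$$\psi(s)\ge\varphi(s/2)+\tfrac s2\varphi'(s/2)\ge2\varphi(s/2)=4\phi(s/4).$$
If $|s|<\theta$, then $\psi(s)\ge0\ge4\phi(s/4)-\theta^2$. Therefore $\tilde F_{1/4}-\delta/2\le G\le\tilde F_{1/2}$, and (14) completes the proof. ∎
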